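\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\title{Sharp stability time and rigid-lid asymptotics for gravity water waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free boundary Euler equations with gravity over a flat bottom, for small data with arbitrary vorticity and no spatial localization. In dimension two, we prove that data of size $\ee$ produce solutions which exist and stay small up to time $c\,\ee^{-1}\log\log(1/\ee)$, and that no longer time of smallness is possible, up to the constant. In dimensions two and three, we show that the fluid follows the Euler flow under a rigid lid, with a power rate, even when the waves exceed the vorticity by a negative power of $\ee$. The proof keeps the energy of the waves out of the Gronwall exponents, where only their Strichartz norms appear.
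\end{abstract}

\section{Introduction}

\subsection{Water waves with vorticity}

We consider an ideal incompressible fluid in dimension $d\in\{2,3\}$, moving under gravity between a flat bottom and a free surface. Let $n=d-1$. Points are written $(x,z)\in\R^n\times\R$ and vectors $U=(U_h,U_z)$. Gravity and the depth at rest are normalized to $1$. The fluid occupies $\cD_t=\{-1<z<\zeta(t,x)\}$, and with $\nu=(-\na_x\zeta,1)$ the equations read
\begin{equation}
\begin{cases}
\pa_tU+U\cdot\na U+\na P=0,\quad \dv U=0 & \mbox{in }\cD_t,\\
\pa_t\zeta=U\cdot\nu,\quad P=\zeta & \mbox{on }\{z=\zeta\},\\
U_z=0 & \mbox{on }\{z=-1\},\\
(U,\zeta)_{|t=0}=(U_0,\zeta_0).
\end{cases}
\label{WW}\tag{$WW$}
\end{equation}
The physical pressure is $P-z$. There is no surface tension, and $\curl U$ is \emph{not} assumed to vanish, in the bulk or at the surface. Three features of the system will matter.
\begin{itemize}
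\item The energy $\int_{\cD_t}|U|^2+\int_{\R^n}\zeta^2$ is conserved.
\item The system linearized at rest has two kinds of solutions. Surface waves oscillate at frequency $\Lambda(|\xi|)=\sqrt{|\xi|\tanh|\xi|}$ and disperse. Divergence-free fields tangent to the boundary are steady, and they carry the vorticity.
\item For data of size $\ee$, quadratic terms act at time $1/\ee$. The steady modes neither oscillate nor decay, so their self-interaction cannot be removed by a normal form.
\end{itemize}
We ask for how long a small solution of \eqref{WW} exists and remains small.

\subsection{Strong solutions}

We call $(U_0,\zeta_0)$ \emph{admissible} if $\zeta_0\in H^\infty(\R^n)$, $\inf(1+\zeta_0)>0$, $U_0\in H^\infty(\cD_0)$, $\dv U_0=0$ and $U_{0,z}=0$ on the bottom. This smoothness is only qualitative. The \emph{size} of a state is
$$
\|(U,\zeta)\|=\|U\|_{H^8(\cD)}+\|\zeta\|_{H^8(\R^n)}.
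$$
The pressure is the $H^1$ solution of $-\Delta P=\tr(\na U)^2$ with $P=\zeta$ at the surface and $\pa_zP=0$ on the bottom. The Taylor coefficient is $a=1-\pa_zP_{|z=\zeta}$. We use the local existence theorem and the break-down criterion of Wang, Zhang, Zhao and Zheng, in the following weakened form.

\begin{prop}[\cite{WZZZ}]\label{local}
\sl If the data are admissible and $\inf a>0$ at time $0$, then \eqref{WW} has a unique solution on a maximal interval $[0,T^*[$, with all Sobolev norms locally bounded in time. Suppose that on $[0,T^*[$ the functions $1+\zeta$ and $a$ are bounded below by a positive constant, $U$ is bounded in $W^{1,\infty}$, and the mean curvature of the surface is bounded in $L^2\cap L^\infty$. Then $T^*=\infty$.
\end{prop}

Throughout, $c_0>0$ is a small absolute constant. We will see in Lemma \ref{press} that $a\geq\frac12$ for states of small size. A solution can therefore be continued as long as it stays small.

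\subsection{The limit system, the vortical/oscillating decomposition}

If the surface is replaced by a rigid lid, one obtains the Euler equations in the slab $S=\R^n\times]-1,0[$:
\begin{equation}
\pa_tv+\PP(v\cdot\na v)=0,\qquad v=\PP v.
\label{E}\tag{$E$}
\end{equation}
Here $\PP$ is the orthogonal projector of $L^2(S)$ onto the divergence-free fields tangent to $\pa S$. Its kernel consists of the gradients that belong to $L^2$.

To compare the two systems we flatten the domain. Let
$$
\ph=(1+z)e^{z\langle D\rangle}\zeta,\qquad \Phi(t,x,z)=(x,z+\ph),\qquad J=1+\pa_z\ph,
$$
where $D=-i\na_x$. For small $\zeta$, the map $\Phi$ is a diffeomorphism from $S$ to $\cD_t$. We set $u=U\circ\Phi$ and $p=P\circ\Phi$, and we introduce the covariant and contravariant velocities
$$
u^\flat=(\na\Phi)^Tu=u+u_z\na\ph,\qquad
u^\sharp=J(\na\Phi)^{-1}u=(Ju_h,\ u_z-u_h\cdot\na_x\ph).
$$
The \emph{vortical part} of the solution is
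$$
w=\PP u^\flat .
$$
It vanishes if and only if $\curl U=0$. The \emph{oscillating part} is the pair $(\zeta,f)$, where
$$
f=-\Lambda^{-1}\dv_x m,\qquad m=\int_{-1}^0Ju_h\,dz,\qquad \Lambda=\Lambda(|D|).
$$
Since $\pa_t\zeta=-\dv_xm$, we have $\pa_t\zeta=\Lambda f$.

Let us review what is known about long times. Irrotational flows are well understood. In dimension two and infinite depth, small localized data give almost global \cite{Wu} and global \cite{IP,AD} solutions. In finite depth, the lifespan is at least of order $\ee^{-2}$ in dimension two \cite{HIT}, and small localized solutions are global in dimension three \cite{XW}. The rigid-lid limit of irrotational flows is studied by M\'esognon-Gireau \cite{MG}. The limit is then zero, and the extension to flows with vorticity is raised there as a further problem.

With vorticity, the two-dimensional results that go beyond time $1/\ee$ concern special structures. Ifrim and Tataru \cite{IT} reach the time $\ee^{-2}$ for constant vorticity, and pairs of point vortices are treated in \cite{Su,SSW}. For general vorticity, Castro and Lannes \cite{CL} obtain the time $c/\ee$, and we know of no better bound for general data of size $\ee$. In dimension three and infinite depth, Ginsberg and Pusateri \cite{GP} consider localized data with vorticity of size $\ee_1$ and reach the time $\ee_1^{-1+}$, independently of the (small) size of the waves. An earlier result of this type for the Euler--Maxwell system is \cite{IL}.

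In the other direction, Kiselev and \v{S}ver\'ak \cite{KS} showed that the gradient of the vorticity can grow doubly exponentially at a solid wall. Zlato\v{s} \cite{Zl} extended this to the half-plane. For free boundary flows with surface tension, such growth was obtained, within the lifespan of the solution, by Hu, Luo and Yao \cite{HLY} and by Tu \cite{Tu}.

Our starting point is the work of Charve \cite{Ch} on the viscous rotating Boussinesq system. There the fast oscillations may be as large as a negative power of the Rossby number, because the estimates are arranged so that the oscillations enter the Gronwall exponent through Strichartz norms only, never through their energy. We carry this principle over to a quasilinear free boundary problem without dissipation. Lower bounds in $\log\log$ obtained from dispersion also occur in the incompressible limit, see \cite{DH}.

\subsubsection{Statement of the results}

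Our main result determines the order of the time during which two-dimensional solutions stay small.

\begin{thm}\label{Th1}
\sl Let $d=2$. There exist $c,C,\ee_*>0$ such that the following holds for $0<\ee\leq\ee_*$.
\begin{enumerate}
\item For all admissible data of size at most $\ee$, the solution of \eqref{WW} exists and has size at most $\ee^{1/2}$ on the interval $0\leq t\leq c\,\ee^{-1}\log\log(1/\ee)$.
\item There are admissible data of size $\ee$ for which no solution of size at most $c_0$ exists on the interval $0\leq t\leq C\ee^{-1}\log\log(1/\ee)$.
\end{enumerate}
\end{thm}

The waves may also be much larger than the vorticity. We measure the latter by
$$
[U_0]=\begin{cases}
\|\curl U_0\|_{H^3(\cD_0)} & \mbox{if }d=2,\\
\|\curl U_0\|_{H^3(\cD_0)}+\inf_\chi\|U_0-\na\chi\|_{L^2(\cD_0)} & \mbox{if }d=3.
\end{cases}
$$

\begin{thm}\label{Th2}
\sl Let $1<\beta<\frac65$ if $d=2$, and $1<\beta<2$ if $d=3$. There exist $c,\ee_*>0$ such that, for all admissible data with $\|(U_0,\zeta_0)\|\leq\ee_0\leq\ee_*$ and $[U_0]\leq\ee_1$, the solution exists and has size at most $\ee_0^{1/2}$ up to time
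$$
T=\min\Big(\ee_0^{-\beta},\ \frac{c}{\ee_1}\log\log\frac1{\ee_0}\Big)\quad\mbox{if }d=2,\qquad
T=\min\Big(\ee_0^{-\beta},\ \frac{c}{\ee_1}\Big)\quad\mbox{if }d=3.
$$
\end{thm}

\begin{rem}
\sl The second part of Theorem \ref{Th1} shows that no bound of the form $\ee^{-1-\delta}$ with $\delta>0$ can hold for the time of smallness when the vorticity is general. It does not say that a singularity forms. We do not know whether smooth solutions can break down at that time.
\end{rem}

\begin{rem}
\sl For $d=3$ and $\ee_1\geq\ee_0^\beta$, Theorem \ref{Th2} reaches the vorticity time $c/\ee_1$ with no loss and no localization, for vorticity that may reach the surface. It does not contain the result of \cite{GP}, which concerns infinite depth and also covers much smaller vorticities. We do not claim that the exponents $\frac65$ and $2$, or the Sobolev index $8$, are optimal.
\end{rem}

\subsection{Precise statement of the main results}

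The lower bounds follow from a quantitative comparison between \eqref{WW} and \eqref{E}. We first write the equations satisfied by the two parts of the solution.

\subsubsection{Auxiliary systems}

For $j\in\{t,1,\dots,n,z\}$ let $\pa_j^\ph=\pa_j-J^{-1}(\pa_j\ph)\pa_z$, so that $(\pa_jF)\circ\Phi=\pa_j^\ph(F\circ\Phi)$. These operators commute with each other. Let
$$
b=J^{-1}(u^\sharp-\pa_t\ph\,e_z),\qquad L=\pa_t+b\cdot\na=\pa_t^\ph+u\cdot\na^\ph.
$$
System \eqref{WW} becomes
\begin{equation}
\begin{cases}
Lu+\na^\ph p=0,\quad \dv u^\sharp=J\,\na^\ph\cdot u=0 & \mbox{in }S,\\
\pa_t\zeta=u\cdot\nu=u^\sharp_z,\quad p=\zeta & \mbox{on }\{z=0\},\\
u_z=u_z^\sharp=0 & \mbox{on }\{z=-1\}.
\end{cases}
\label{flat}
\end{equation}
In particular $b$ is tangent to $\pa S$ and $\pa_tJ+\dv(Jb)=0$.

Since $L\Phi=u$, we have $L\pa_j\Phi=\pa_ju-\pa_jb\cdot\na\Phi$. This gives Kelvin's theorem in the form
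$$
Lu^\flat+\sum_lu^\flat_l\na b_l=\na\Big(\frac{|u|^2}2-p\Big).
$$
The operator on the left maps $\na\chi$ to $\na L\chi$. Applying $\PP$, we find that the vortical part solves a \emph{homogeneous} linear equation:
\begin{equation}
\pa_tw+\PP\Big(b\cdot\na w+\sum_lw_l\na b_l\Big)=0.
\label{eqw}
\end{equation}

For the oscillating part, introduce the linear pressure and the remainder
$$
p_1=\frac{\cosh((1+z)|D|)}{\cosh|D|}\,\zeta,\qquad \pi=p-p_1.
$$
Integrating the horizontal momentum equation over the depth gives
$$
\pa_tm=-\na_x\frac{\tanh|D|}{|D|}\zeta+Q,
$$
where
\begin{equation}
Q=-\int_{-1}^0\Big(\dv_x(Ju_h\otimes u_h)+\na_x\pi+\pa_z\ph\,\na_xp-\pa_zp\,\na_x\ph\Big)dz.
\label{defQ}
\end{equation}
Together with $\pa_t\zeta=\Lambda f$, this yields
\begin{equation}
(\pa_t+i\Lambda)(\zeta+if)=-i\Lambda^{-1}\dv_xQ.
\label{eqosc}
\end{equation}

\subsubsection{The limit system}

For a solution $v$ of \eqref{E}, we write $V(t)=\int_0^t\|\na v\|_{L^\infty}\,dt'$. The following facts are classical.

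\begin{prop}\label{limit}
\sl Let $v_0=\PP v_0$ with $\|v_0\|_{H^4}\leq\ee_1$. The corresponding $H^4$ solution of \eqref{E} satisfies $\|v(t)\|_{H^4}\leq C\ee_1e^{CV(t)}$. Moreover, there is an absolute constant $C_*\geq1$ with these properties:
\begin{itemize}
\item if $d=2$, then $v$ is global and $1+V(t)\leq e^{C_*\ee_1t}$;
\item if $d=3$, then $v$ exists up to time $1/(C_*\ee_1)$, and $V\leq1$ up to that time.
\end{itemize}
\end{prop}

\subsubsection{Statement in the general case}

Let $\theta_2=\frac16$ and $\theta_3=\frac12$, and denote by $w_0$ the vortical part of the data.

\begin{thm}\label{Th3}
\sl Let $d\in\{2,3\}$ and $0<\theta<\theta_d$. There exist $A,C\geq1$ and $c>0$, depending only on $\theta$, with the following property. Let $v\in\mathcal{C}([0,T];H^4)$ solve \eqref{E}, and let $(U_0,\zeta_0)$ be admissible data such that
$$
\|(U_0,\zeta_0)\|\leq\ee_0,\qquad \max\big(\|w_0\|_{H^4},\|v(0)\|_{H^4}\big)\leq\ee_1,\qquad \|w_0-v(0)\|_{L^2}\leq\kappa\ee_1.
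$$
Set
$$
K=(1+\ee_1T)e^{V(T)},\qquad \mu=\ee_0(1+T)^{1-\theta}+\kappa.
$$
If $\mu K^A\leq c$, then $T^*>T$ and, on $[0,T]$,
$$
\|(U,\zeta)\|\leq C\ee_0K^A,\qquad
\|w-v\|_{L^\infty_TL^2}\leq C\ee_1\mu K^A,\qquad
\|u-w\|_{L^1_TW^{4,\infty}}\leq C\mu K^A.
$$
\end{thm}

The size $\ee_0$ of the waves does not appear in $K$. This is what allows large ill-prepared data in the rigid-lid limit.

\begin{cor}\label{lid}
\sl Let $0\leq\gamma<\theta<\theta_d$, $\alpha_0>0$ and $C_0\geq1$. Let $\bar v\in\mathcal{C}([0,\bar T];H^4)$ solve \eqref{E}. Consider admissible data, depending on $\ee$, with
$$
\|(U_0,\zeta_0)\|\leq C_0\ee^{1-\gamma},\qquad \|w_0\|_{H^4}\leq C_0\ee,\qquad \|\ee^{-1}w_0-\bar v(0)\|_{L^2}\leq C_0\ee^{\alpha_0}.
$$
For small $\ee$ we have $T^*>\bar T/\ee$, and $(u^\ee,w^\ee)(t)=\ee^{-1}(u,w)(t/\ee)$ satisfies
$$
\|w^\ee-\bar v\|_{L^\infty_{\bar T}L^2}+\|u^\ee-w^\ee\|_{L^1_{\bar T}W^{4,\infty}}\leq C\ee^{\min(\alpha_0,\theta-\gamma)},
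$$
with $C$ independent of $\ee$.
\end{cor}

\begin{rem}
\sl In the rescaled variables gravity equals $\ee^{-2}$, so $\ee$ is the Froude number. The initial velocity $u^\ee(0)$ may be as large as $\ee^{-\gamma}$. For $d=2$, any $\bar T$ is allowed. For $d=3$, the approximation holds on every compact subinterval of the lifespan of $\bar v$.
\end{rem}

\subsubsection{Statement of the growth result in the case $d=2$}

\begin{thm}\label{Th4}
\sl Let $d=2$. There exist admissible data $(U_0,0)$ and $c>0$ such that, for all small $\ee>0$, the solution with data $(\ee U_0,0)$ satisfies
$$
\|\na\curl U(t)\|_{L^\infty}\geq\ee\exp(e^{c\ee t})
$$
as long as it exists and $|\zeta|\leq\frac12$.
\end{thm}

\begin{rem}
\sl The mechanism in Theorem \ref{Th4} is that of \cite{KS}. Its use on the bottom of a free boundary flow comes from \cite{HLY,Tu}, and the fact that the growth can sustain itself in an unbounded domain from \cite{Zl}. We give a full proof because we need the case without surface tension, with the dependence on $\ee$.
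\end{rem}

In Section 2 we prove Proposition \ref{limit}, then Theorem \ref{Th3} and its consequences, and finally Theorem \ref{Th4}. The appendix collects the estimates in the slab and proves the Strichartz estimate.

\section{Proof of the results}

We write $X\lesssim Y$ for $X\leq CY$, where $C$ depends at most on $\theta$. Norms are taken on $S$ or on $\R^n$, according to the function.

\subsection{The limit system}

Local existence in $H^4$ follows from the energy method, as in \cite{Te}. The $H^4$ bound is the special case $b=w=v$ of the computation in Section \ref{secvort}. It implies $V'\lesssim\ee_1e^{CV}$, which settles the case $d=3$.

Let $d=2$. All the $L^q$ norms of $\curl v$ are conserved. After odd reflection across $\pa S$, the Calder\'on--Zygmund theorem gives $\|\na v\|_{L^q}\lesssim q\ee_1$ for $2\leq q<\infty$. Averaging over the part of a disc of radius $r\leq1$ that lies in $S$, we get
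$$
\|\na v\|_{L^\infty}\lesssim r^{-2/q}q\ee_1+r\|v\|_{H^4}.
$$
Choose $1/r=e+\|v\|_{H^4}/\ee_1$ and $q=2\log(1/r)$. With the $H^4$ bound this gives $V'\lesssim\ee_1(1+V)$, and Proposition \ref{limit} follows. $\blacksquare$

\subsection{The general case}

We use three quantities:
$$
N=\|u\|_{H^8}+\|\zeta\|_{H^8},\qquad N_-=\|u\|_{H^7}+\|\zeta\|_{H^{15/2}},\qquad \sigma=\|\zeta\|_Z+\|f\|_Z+N^2.
$$
The space $Z$, defined in Section \ref{secbesov}, controls $\frac92$ derivatives in $L^\infty$. When $\|\zeta\|_{H^8}$ is small, $N$ is equivalent to the size $\|(U,\zeta)\|$. In Sections \ref{secpress} to \ref{secstri}, we consider a smooth solution such that $N\leq c_0$ on a time interval starting at $0$.

The quantity $\sigma$ will be small in $L^1$ in time: its first two terms by dispersion, and the last one because it is quadratic. Every cubic term can therefore be bounded crudely by $N^3\leq\sigma N$.

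\subsubsection{Estimates for the velocity and the pressure}\label{secpress}

The kinematic condition gives $\|\pa_t\zeta\|_{H^{13/2}}\lesssim N_-$. By \eqref{ext} and the algebra property of $H^7$,
\begin{equation}
\|\ph\|_{H^8}+\|p_1\|_{H^8}+\|\pa_t\ph\|_{H^7}+\|\pa_tp_1\|_{H^7}+\|b\|_{H^7}\lesssim N_-.
\label{sob}
\end{equation}
Define the velocity $W$ of the waves by its Fourier transform in $x$:
$$
\widehat W=\frac{\Lambda(|\xi|)}{\sinh|\xi|}\Big(i\frac{\xi}{|\xi|}\cosh((1+z)|\xi|),\ \sinh((1+z)|\xi|)\Big)\widehat f.
$$
It is a divergence-free gradient in $L^2(S)$. Its vertical component equals $\pa_t\zeta$ on $\{z=0\}$ and $0$ on $\{z=-1\}$. Since $\pa_t\zeta=\Lambda f$, Lemma \ref{mult} gives
\begin{equation}
\|(\ph,\pa_t\ph,p_1,\pa_tp_1,W)\|_{W^{4,\infty}}\lesssim\sigma.
\label{point}
\end{equation}

\begin{lem}\label{decomp}
\sl We have $\|u-w\|_{W^{4,\infty}}+\|b-w\|_{W^{4,\infty}}\lesssim\sigma$.
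\end{lem}

\textbf{Proof:} By \eqref{flat}, the field $u^\sharp-W$ is divergence-free and tangent to $\pa S$. Hence $u^\sharp=\PP u^\sharp+W$, and
$$
u-w=W+(u-u^\sharp)+\PP(u^\sharp-u^\flat).
$$
The fields $u-u^\sharp$, $u^\sharp-u^\flat$ and $b-u+\pa_t\ph\,e_z$ are at least quadratic in $(u,\na\ph,\pa_t\ph)$. By \eqref{sob}, their $H^7$ norms are $O(N^2)$. We conclude with \eqref{point}, the boundedness of $\PP$ on $H^7$, and the embedding $H^7\subset W^{4,\infty}$. $\blacksquare$

\begin{lem}\label{press}
\sl We have $\|p\|_{H^8}\lesssim N$, $a\geq\frac12$, and
$$
\|\pi\|_{H^8}\lesssim(\|\na u\|_{L^\infty}+\sigma)N,\qquad
\|p\|_{W^{2,\infty}}+\|a-1\|_{W^{1,\infty}}+\|\pa_ta\|_{L^\infty}\lesssim\sigma.
$$
\end{lem}

\textbf{Proof:} Let $B=J(\na\Phi)^{-1}(\na\Phi)^{-T}-I$. This is a smooth function of $\na\ph$ that vanishes at $0$, so $\|B\|_{H^7}\lesssim N$ and $\|B\|_{L^\infty}\lesssim\sigma$. Since $p_1$ is harmonic,
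\begin{equation}
-\Delta\pi=\dv(B\na p)+J\tr(\na^\ph u)^2,\qquad \pi_{|z=0}=0,\qquad \pa_z\pi_{|z=-1}=0.
\label{eqpi}
\end{equation}
By \eqref{ell} and \eqref{sob}, $\|\pi\|_{H^8}\lesssim N(N+\|\pi\|_{H^8})+N^2$. For small $c_0$, this gives $\|\pi\|_{H^8}\lesssim N^2$ and $\|p\|_{H^8}\lesssim N$. With \eqref{point} we get $\|p\|_{W^{2,\infty}}\lesssim\sigma$. We now return to \eqref{eqpi} and use the tame estimate \eqref{moser}:
$$
\|\pi\|_{H^8}\lesssim\|B\|_{L^\infty}N+\|\na p\|_{L^\infty}N+\|\na u\|_{L^\infty}N\lesssim(\|\na u\|_{L^\infty}+\sigma)N.
$$

By \eqref{flat}, $\|\pa_tu\|_{H^7}\lesssim N$. Differentiating \eqref{eqpi} in time, we obtain $\|\pa_t\pi\|_{H^3}\lesssim N^2+N\|\pa_t\pi\|_{H^3}$. Thus $\|\pa_t\pi\|_{H^3}\lesssim N^2$, and $\|\pa_tp\|_{W^{1,\infty}}\lesssim\sigma$ by \eqref{point}. The claims on $a=1-J^{-1}\pa_zp_{|z=0}$ follow. $\blacksquare$

\subsubsection{Energy estimates}

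The exponent in the next estimate contains only the Lipschitz norm of $u$ and the dispersive quantity $\sigma$. Second derivatives of $u$ do appear, but only in a polynomial factor. If they were in the exponent, we would lose one more logarithm in Theorem \ref{Th1}.

\begin{prop}\label{energy}
\sl We have
$$
N(t)\lesssim N(0)\exp\Big(C\int_0^t(\|\na u\|_{L^\infty}+\sigma)\,dt'\Big)\Big(1+\int_0^t\|u\|_{W^{2,\infty}}\,dt'\Big)^{16}.
$$
\end{prop}

\textbf{Proof:} We construct an energy $E\approx N^2$ such that
\begin{equation}
\frac{dE}{dt}\lesssim\cR N,\qquad\mbox{where}\quad \cR=(\|\na u\|_{L^\infty}+\sigma)N+\|u\|_{W^{2,\infty}}N_-.
\label{goal}
\end{equation}

\emph{Step 1: the good unknown.} We use Alinhac's good unknown \cite{Al}, in the way of \cite{MR}. Let $\pa^\alpha$ be a horizontal derivative of order $8$. For $g\in\{u,p\}$, set
$$
\dot g=\pa^\alpha g-\pa^\alpha\ph\,\pa_z^\ph g.
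$$
Let $k_j=J^{-1}\pa_j\ph$. The chain rule gives $\pa^\alpha k_j=J^{-1}\pa_j^\ph\pa^\alpha\ph+\rho_j$. Each term of $\rho_j$ contains at least two derivatives of $(\pa_j\ph,\pa_z\ph)$ as factors, of orders at most $7$ and of total order $8$. By \eqref{sob}, $\|\rho_j\|_{L^2}\lesssim N^2$. Applying $\pa^\alpha$ to $\pa_j^\ph g=\pa_jg-k_j\pa_zg$, we obtain
\begin{equation}
\pa^\alpha\pa_j^\ph g=\pa_j^\ph\dot g+\pa^\alpha\ph\,\pa_z^\ph\pa_j^\ph g+C_j(g),\qquad
C_j(g)=-[\pa^\alpha,k_j,\pa_zg]-\rho_j\pa_zg.
\label{alinhac}
\end{equation}
The symmetric commutator is defined in \eqref{comm}. For every $j$, including $j=t$, \eqref{sob} and \eqref{point} give $\|k_j\|_{H^7}\lesssim N_-$ and $\|\na k_j\|_{L^\infty}\lesssim\sigma$. Hence
$$
\|C_j(g)\|_{L^2}\lesssim\sigma\|g\|_{H^8}+\|g\|_{W^{2,\infty}}N_-+N^3\lesssim\cR,
$$
where we used Lemma \ref{press} for $g=p$.

\emph{Step 2: horizontal derivatives.} Apply $\pa^\alpha$ to \eqref{flat} and use \eqref{alinhac}. Applying $\pa_z^\ph$ to the momentum equation shows that the terms with the factor $\pa^\alpha\ph$ add up to $-\pa^\alpha\ph\,(\pa_z^\ph u\cdot\na^\ph)u$. Therefore
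$$
L\dot u+\na^\ph\dot p=F,\qquad \na^\ph\cdot\dot u=-\sum_jC_j(u_j),
$$
with sums over the space indices and
$$
F=\pa^\alpha\ph\,(\pa_z^\ph u\cdot\na^\ph)u-\sum_j[\pa^\alpha,u_j]\pa_j^\ph u-C_t(u)-\sum_ju_jC_j(u)-(C_j(p))_j.
$$
By \eqref{moser}, the commutator has norm $O(\|\na u\|_{L^\infty}N)$ in $L^2$. Thus
$$
\|F\|_{L^2}+\|\na^\ph\cdot\dot u\|_{L^2}\lesssim\cR,\qquad \|\dot u\|_{L^2}+\|\dot p\|_{L^2}\lesssim N.
$$
On the bottom $\ph=0$, so $\dot u_z=0$. On $\{z=0\}$,
$$
\dot p=a\,\pa^\alpha\zeta,\qquad \dot u\cdot\nu=(\pa_t+u_h\cdot\na_x)\pa^\alpha\zeta+G,
$$
where $G=[\pa^\alpha,u_h\cdot,\na_x\zeta]-\pa^\alpha\zeta\,\pa_z^\ph u\cdot\nu$. By \eqref{comm} on $\R^n$ and the trace theorem,
$$
\|G\|_{L^2}\lesssim\|\na u\|_{L^\infty}\|\zeta\|_{H^8}+\|\na_x^2\zeta\|_{L^\infty}\|u\|_{H^8}\lesssim\cR.
$$
Set $E_\alpha=\int_SJ|\dot u|^2+\int_{\R^n}a|\pa^\alpha\zeta|^2$. Since $b$ is tangent to $\pa S$ and $\pa_tJ+\dv(Jb)=0$, integration by parts gives
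$$
\frac12\frac{dE_\alpha}{dt}=\int_SJ\big(F\cdot\dot u+\dot p\,\na^\ph\cdot\dot u\big)-\int_{\R^n}aG\,\pa^\alpha\zeta+\frac12\int_{\R^n}\big(\pa_ta+\dv_x(au_h)\big)|\pa^\alpha\zeta|^2.
$$
By Lemma \ref{press}, the right-hand side is $O(\cR N)$.

\emph{Step 3: vorticity.} The function $\omega=(\curl U)\circ\Phi$ solves $L\omega=\omega\cdot\na^\ph u$ if $d=3$, and $L\omega=0$ if $d=2$. As $b$ is tangent to $\pa S$, \eqref{moser} gives
$$
\frac{d}{dt}\|\omega\|_{H^7}^2\lesssim\Big(\|\na b\|_{L^\infty}\|\omega\|_{H^7}+\|\na\omega\|_{L^\infty}\|b\|_{H^7}+\|\na u\|_{L^\infty}N\Big)\|\omega\|_{H^7}.
$$
We have $\|\na b\|_{L^\infty}\lesssim\|\na u\|_{L^\infty}+\sigma$ by Lemma \ref{decomp}, $\|b\|_{H^7}\lesssim N_-$ by \eqref{sob}, and $\|\na\omega\|_{L^\infty}\lesssim\|u\|_{W^{2,\infty}}$. So this is also $O(\cR N)$.

\emph{Step 4: conclusion.} Let
$$
E=\int_SJ|u|^2+\int_{\R^n}\zeta^2+\sum_{|\alpha|=8}E_\alpha+\|\omega\|_{H^7}^2.
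$$
The sum of the first two terms is conserved, so \eqref{goal} holds. Moreover,
$$
\|\dot u-\pa^\alpha u\|_{L^2}+\|\dv u\|_{H^7}+\|\curl u-\omega\|_{H^7}\lesssim N^2.
$$
With \eqref{divcurl}, this shows that $E\approx N^2$ if $c_0$ is small.

By interpolation and conservation of the physical energy, $N_-\lesssim N(0)^{1/16}N^{15/16}$. We may assume that the solution is not zero. Then $y=E^{1/32}$ satisfies
$$
y'\lesssim(\|\na u\|_{L^\infty}+\sigma)\,y+\|u\|_{W^{2,\infty}}N(0)^{1/16},
$$
and the Gronwall lemma concludes the proof. $\blacksquare$

\subsubsection{Estimates for the vortical part}\label{secvort}

\begin{prop}\label{vort}
\sl We have
$$
\|w(t)\|_{H^4}\lesssim\|w_0\|_{H^4}\exp\Big(C\int_0^t(\|\na w\|_{L^\infty}+\sigma)\,dt'\Big).
$$
Moreover, for any $H^4$ solution $v$ of \eqref{E},
$$
\|(w-v)(t)\|_{L^2}\leq e^{V(t)}\Big(\|w_0-v(0)\|_{L^2}+C\int_0^t\sigma\|w\|_{H^1}\,dt'\Big).
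$$
\end{prop}

\textbf{Proof:} Let $\tilde b=b-w$, so that $\|\tilde b\|_{W^{4,\infty}}\lesssim\sigma$ by Lemma \ref{decomp}. Since $\sum_lw_l\na w_l$ is a gradient, \eqref{eqw} reads
$$
\pa_tw+\PP(w\cdot\na w)=-\PP\Big(\tilde b\cdot\na w+\sum_lw_l\na\tilde b_l\Big).
$$
The right-hand side has norm $O(\sigma\|w\|_{H^1})$ in $L^2$. The $L^2$ estimate for $w-v$ gives the second claim. In the same way, $\frac{d}{dt}\|w\|_{L^2}^2\lesssim\sigma\|w\|_{H^1}^2$.

Taking the curl of \eqref{eqw}, we find that $\varpi=\curl w$ solves
$$
\pa_t\varpi+b\cdot\na\varpi+\varpi\dv b=\varpi\cdot\na b,
$$
with zero right-hand side if $d=2$. We apply derivatives of order at most $3$ and integrate against the corresponding derivatives of $\varpi$. There is no boundary term, because $b$ is tangent to $\pa S$. In the commutators and the zeroth-order terms, we write $b=w+\tilde b$. The contributions of $w$ are estimated by \eqref{moser}, applied to $\na w$ and $\varpi$. In those of $\tilde b$, we put $\tilde b$ and its derivatives in $L^\infty$. We get
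$$
\frac{d}{dt}\|\varpi\|_{H^3}^2\lesssim(\|\na w\|_{L^\infty}+\sigma)\|w\|_{H^4}^2.
$$
The first claim follows from \eqref{hodge} and the Gronwall lemma. $\blacksquare$

\subsubsection{Strichartz estimates for the oscillating part}\label{secstri}

\begin{prop}\label{osc}
\sl For $0<\theta<\theta_d$ we have
$$
\int_0^t(\|\zeta\|_Z+\|f\|_Z)\,dt'\lesssim t^{1-\theta}\Big(N(0)+\int_0^t(\|u\|_{W^{1,\infty}}+\sigma)N\,dt'\Big).
$$
\end{prop}

\textbf{Proof:} We estimate the terms of \eqref{defQ} with \eqref{moser}, \eqref{point} and Lemma \ref{press}:
$$
\|Q\|_{H^6}\lesssim\|Ju_h\otimes u_h\|_{H^7}+\|\pi\|_{H^7}+\|\na\ph\otimes\na p\|_{H^6}\lesssim(\|u\|_{W^{1,\infty}}+\sigma)N.
$$
The operator $\Lambda^{-1}\dv_x$ maps $H^6$ to $H^{11/2}$. In particular, $\|(\zeta+if)(0)\|_{H^{11/2}}\lesssim N(0)$. We write the Duhamel formula for \eqref{eqosc}, and apply Proposition \ref{strichartz} and Minkowski's inequality. This bounds $\zeta+if$ in $L^{1/\theta}(0,t;Z)$ by the bracket in the statement. Since $\zeta$ and $f$ are real, H\"older's inequality in time gives the result. $\blacksquare$

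\subsubsection{Bootstrap}

We now prove Theorem \ref{Th3}. The assumption implies $\ee_0\leq\mu\leq c$, so Proposition \ref{local} applies. Let $T'$ be the supremum of the times $t\leq T$, $t<T^*$, such that
\begin{equation}
\sup_{[0,t]}N\leq c_0\qquad\mbox{and}\qquad\int_0^t\big(\sigma+\|\na(w-v)\|_{L^\infty}\big)\,dt'\leq1.
\label{boot}
\end{equation}
We have $T'>0$. All the estimates below hold on $[0,T'[$, and $C$ does not depend on $A$.

By \eqref{boot} and Lemma \ref{decomp},
$$
\int_0^{T'}(\|\na u\|_{L^\infty}+\|\na w\|_{L^\infty}+\sigma)\,dt\lesssim1+V(T).
$$
Propositions \ref{limit} and \ref{vort} then give
\begin{equation}
\|w\|_{H^4}+\|v\|_{H^4}\lesssim\ee_1K^C.
\label{b1}
\end{equation}
Since $H^4\subset W^{2,\infty}$ and $\ee_1T\leq K$, Lemma \ref{decomp} yields $\int_0^{T'}\|u\|_{W^{2,\infty}}\,dt\lesssim K^C$. By Proposition \ref{energy},
\begin{equation}
N\lesssim\ee_0K^C.
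\label{b2}
\end{equation}
We insert this in Proposition \ref{osc}. As $\theta<\frac12$, we have $\ee_0^2T\leq\mu^2\leq\mu$, and so
\begin{equation}
\int_0^{T'}\sigma\,dt\lesssim\big(\ee_0T^{1-\theta}+\ee_0^2T\big)K^C\lesssim\mu K^C.
\label{b3}
\end{equation}
The second part of Proposition \ref{vort}, together with \eqref{b1} and \eqref{b3}, gives
\begin{equation}
\|w-v\|_{L^2}\lesssim\ee_1\mu K^C.
\label{b4}
\end{equation}
Finally, $\|\na g\|_{L^\infty}\lesssim\|g\|_{H^3}\lesssim\|g\|_{L^2}^{1/4}\|g\|_{H^4}^{3/4}$. Hence \eqref{b1} and \eqref{b4} imply
\begin{equation}
\int_0^{T'}\|\na(w-v)\|_{L^\infty}\,dt\lesssim\ee_1T\mu^{1/4}K^C\lesssim\mu^{1/4}K^{C+1}.
\label{b5}
\end{equation}

Choose $A$ at least four times the largest exponent of $K$ above, and then choose $c$ small. By \eqref{b2}, \eqref{b3} and \eqref{b5}, both bounds in \eqref{boot} are improved by a factor $2$. Proposition \ref{local} and Lemma \ref{press} show that $T'<T^*$. By continuity, $T'=T$. The estimates of the theorem follow from \eqref{b2}, \eqref{b4}, \eqref{b3} and Lemma \ref{decomp}. $\blacksquare$

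\subsubsection{Lifespan and convergence}

\textbf{Proof of Theorem \ref{Th2}:} We first check that $\|w_0\|_{H^4}\lesssim[U_0]$. We have $\curl w=\curl u^\flat$, which equals $J\omega$ if $d=2$ and $J(\na\Phi)^{-1}\omega$ if $d=3$. Moreover,
$$
\|w\|_{L^2}=\inf_\chi\|u^\flat-\na\chi\|_{L^2(S)}\approx\inf_\chi\|U-\na\chi\|_{L^2(\cD)}.
$$
The claim follows from \eqref{hodge}. After multiplying $\ee_1$ by an absolute constant, we may thus apply Theorem \ref{Th3} with $v(0)=w_0$ and $\kappa=0$.

Choose $\theta<\theta_d$ with $\beta(1-\theta)<1$. For $T\leq\ee_0^{-\beta}$ we have $\mu\leq2\ee_0^\delta$, where $\delta=1-\beta(1-\theta)>0$. If $d=3$ and $\ee_1T\leq1/C_*$, Proposition \ref{limit} gives $K\leq2e$. If $d=2$ and $\ee_1T\leq(2C_*)^{-1}\log\log(1/\ee_0)$, it gives
$$
\log K\leq\ee_1T+V(T)\leq2e^{C_*\ee_1T}\leq2\sqrt{\log(1/\ee_0)}.
$$
In both cases $\mu K^A\leq c$ and $C\ee_0K^A\leq\ee_0^{1/2}$ when $\ee_0$ is small. $\blacksquare$

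\medskip
The first part of Theorem \ref{Th1} is the case $\ee_0=\ee$, $\ee_1=C\ee$, $\beta=\frac{11}{10}$.

\medskip
\textbf{Proof of Corollary \ref{lid}:} Apply Theorem \ref{Th3} with $v(t)=\ee\bar v(\ee t)$, $T=\bar T/\ee$, $\ee_0=C_0\ee^{1-\gamma}$ and $\ee_1=\ee(C_0+\|\bar v(0)\|_{H^4})$. Then $K$ does not depend on $\ee$, and $\mu=O(\ee^{\theta-\gamma}+\ee^{\alpha_0})$. The norm of $L^1_tW^{4,\infty}$ is invariant under the rescaling. $\blacksquare$

\subsection{Growth in the case $d=2$}

We use the coordinates $y=(x,z+1)$, so that the bottom is $\{y_2=0\}$. In this section only, we write
$$
u(t)=\ee^{-1}U(t/\ee),\qquad \omega=\pa_2u_1-\pa_1u_2.
$$
We take a smooth initial vorticity $\omega_0$, odd in $y_1$, supported in $\{|y|<\frac12\}$, with $0\leq\omega_0\leq1$ for $y_1>0$. It will be specified further below. Let $U_0=\PP U_0$ be the corresponding velocity in $S$. By \eqref{hodge}, $\|U_0\|_{L^2}$ is bounded by an absolute constant.

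By uniqueness, the symmetry in $y_1$ is preserved. The vorticity is transported by $u$, so $0\leq\omega\leq1$ for $y_1>0$. By conservation of energy, $\|u(t)\|_{L^2}\lesssim1$. As long as $|\zeta|\leq\frac12$, the fluid contains the upper half of the disc $B_{1/2}=\{|y|<\frac12\}$. We work on such a time interval.

\subsubsection{The velocity near the stagnation point}

For $0<r<\frac12$, define
$$
I(t,r)=\frac4\pi\int_{\{r<|y|<1/2,\ y_1,y_2>0\}}\frac{y_1y_2}{|y|^4}\,\omega(t,y)\,dy\geq0.
$$
Note that
\begin{equation}
0\leq I(t,r)-I(t,r')\leq\log(r'/r)\qquad\mbox{for }r\leq r'.
\label{Iup}
\end{equation}
The following is a simple form of the key lemma of \cite{KS}.

\begin{lem}\label{key}
\sl There is an absolute constant $C_1$ such that, for $0\leq y_2\leq y_1\leq\frac18$ and $y_1>0$,
$$
|u(t,y)-I(t,y_1)(-y_1,y_2)|\leq C_1y_1.
$$
\end{lem}

\textbf{Proof:} Extend $u_1$ evenly and $u_2$ oddly in $y_2$. The extended field is divergence-free in $B_{1/2}$, and its vorticity is odd in both variables. Let
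$$
\psi(y)=\frac1{2\pi}\int_{B_{1/2}}\log|y-y'|\,\omega(y')\,dy'.
$$
The field $u-(\pa_2\psi,-\pa_1\psi)$ is harmonic and bounded in $L^2(B_{1/2})$. It vanishes at $0$ by symmetry. It is therefore $O(|y|)$ for $|y|\leq\frac14$.

Next, $\na\psi(y)=\na\psi(y)-\na\psi(0)$. The region $|y'|\leq2|y|$ contributes $O(|y|)$ to this difference. In the remaining region we expand the kernel to first order in $y$, with an error $O(|y|^2\int_{|y'|>2|y|}|y'|^{-3}dy')=O(|y|)$. The diagonal entries of $\na^2\log|y'|$ are even in each variable and contribute zero. The off-diagonal entry is $-2y_1'y_2'/|y'|^4$. Hence
$$
\na\psi(y)=-I(t,2|y|)(y_2,y_1)+O(|y|).
$$
By \eqref{Iup}, we may replace $2|y|$ by $y_1$. $\blacksquare$

\subsubsection{Bootstrap}

Let $c_1=\frac2\pi\sin^2(\arctan\frac1e)$, and fix successively
$$
s_0=2+\frac{2C_1}{c_1},\qquad M=(4C_1+1)s_0+C_1+1,\qquad \ell_0=2+\frac{2(M+C_1+1)}{c_1}.
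$$
Define $r_\pm(t)$ by
$$
\frac{r_+'}{r_+}=-I(t,r_+)-M,\qquad \frac{r_-'}{r_-}=-I(t,r_-)+C_1+1,\qquad r_+(0)=\frac18,\quad r_-(0)=\frac{e^{-\ell_0}}8.
$$
By \eqref{Iup}, these functions do not reach $0$ in finite time. Let $\ell=\log(r_+/r_-)$ and $s=\log(r_+/y_1)$, and consider the compact region
$$
\cO(t)=\Big\{r_-\leq y_1\leq r_+,\quad 0\leq y_2\leq y_1\min\big(1,e^{s/s_0-1}\big)\Big\}.
$$
We now require that $\omega_0=1$ on a neighborhood $\mathcal{A}_0$ of $\cO(0)$ that is open in the closed half-plane. None of the constants above depends on this choice.

Suppose that $\omega(t)=1$ on $\cO(t)$. For $r_-\leq r\leq r_+$, the region contains the sector $\{2r\leq|y|\leq r_+,\ 0\leq y_2\leq y_1/e\}$, so
\begin{equation}
I(t,r)-I(t,r_+)\geq c_1\big(\log(r_+/r)-1\big).
\label{Ilow}
\end{equation}
Consequently, when $\ell\geq\ell_0$,
\begin{equation}
\ell'\geq c_1(\ell-1)-M-C_1-1\geq\frac{c_1}2\ell.
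\label{ellgrow}
\end{equation}
Still under this assumption, we check that the fluid strictly leaves $\cO(t)$ through every side except the bottom. Write $\mathsf{D}=\pa_t+u\cdot\na$.
\begin{itemize}
\item On $\{y_1=r_-\}$, Lemma \ref{key} gives $u_1<r_-'$. On $\{y_1=r_+\}$, it gives $u_1>r_+'$.
\item On the upper boundary we have $y_1/e\leq y_2\leq y_1$, so Lemma \ref{key} gives $\mathsf{D}\log(y_2/y_1)\geq2I(t,y_1)-4C_1$. Where $s\geq s_0$, this is positive by \eqref{Ilow}.
\item Where $s\leq s_0$, Lemma \ref{key} and \eqref{Iup} give $\mathsf{D}s\leq s_0+C_1-M$. On this part of the upper boundary,
$$
\mathsf{D}\Big(\log\frac{y_2}{y_1}-\frac{s}{s_0}\Big)\geq-4C_1+\frac{M-s_0-C_1}{s_0}>0.
$$
\end{itemize}

Let $\mathcal{A}_t$ be the image of $\mathcal{A}_0$ under the flow. We claim that $\cO(t)\subset\mathcal{A}_t$ for all $t$. Otherwise, let $t_1>0$ be the first time at which the inclusion fails. By continuity, $\omega=1$ on $\cO(t)$ for $t\leq t_1$, and \eqref{ellgrow} gives $\ell\geq\ell_0$ on $[0,t_1]$. Some particle $Y(t)\notin\mathcal{A}_t$ satisfies $Y(t_1)\in\cO(t_1)$. By the three points above, each inequality defining $\cO$ (other than $y_2\geq0$) that is an equality at $Y(t_1)$ holds strictly at $Y(t)$ just before $t_1$. The other inequalities hold by continuity. Thus $Y(t)\in\cO(t)\subset\mathcal{A}_t$ just before $t_1$, a contradiction.

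It follows from \eqref{ellgrow} that $\ell(t)\geq e^{c_1t/2}$. Since $\omega$ equals $1$ at $(r_-(t),0)$ and vanishes at the origin,
$$
\|\na\omega(t)\|_{L^\infty}\geq\frac1{r_-(t)}\geq e^{\ell(t)}\geq\exp(e^{c_1t/2}).
$$
Undoing the rescaling proves Theorem \ref{Th4}. $\blacksquare$

\medskip
\textbf{End of the proof of Theorem \ref{Th1}:} Take the data $(\ee'U_0,0)$ of Theorem \ref{Th4}, with $\ee'=\ee/\|U_0\|_{H^8}$. If the solution has size at most $c_0$ on $[0,T]$, then $|\zeta|\leq\frac12$ and $\|\na\curl U\|_{L^\infty}\lesssim1$ on that interval. Hence $\ee'\exp(e^{c\ee'T})\lesssim1$. For small $\ee$ and a suitable $C$, this forces $T<C\ee^{-1}\log\log(1/\ee)$. $\blacksquare$

\section{Appendix}

\subsection{Notations and Sobolev spaces}

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $L^q_TX=L^q(0,T;X)$. On $S$ or $\R^n$, the Gagliardo--Nirenberg inequalities give, for multi-indices with $|\gamma|+|\gamma'|\leq j$,
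\begin{equation}
\|\pa^\gamma F\,\pa^{\gamma'}G\|_{L^2}\lesssim\|F\|_{L^\infty}\|G\|_{H^j}+\|G\|_{L^\infty}\|F\|_{H^j}.
\label{moser}
\end{equation}
Let $[\pa^\alpha,F,G]=\pa^\alpha(FG)-F\pa^\alpha G-G\pa^\alpha F$. For $|\alpha|=8$, applying \eqref{moser} to $\na F$ and $\na G$ with $j=6$ gives
\begin{equation}
\|[\pa^\alpha,F,G]\|_{L^2}\lesssim\|\na F\|_{L^\infty}\|G\|_{H^7}+\|\na G\|_{L^\infty}\|F\|_{H^7}.
\label{comm}
\end{equation}
By the Plancherel theorem and an integration in $z$,
\begin{equation}
\|(1+z)e^{z\langle D\rangle}g\|_{H^j(S)}+\Big\|\frac{\cosh((1+z)|D|)}{\cosh|D|}g\Big\|_{H^j(S)}\lesssim\|g\|_{H^{j-1/2}(\R^n)}.
\label{ext}
\end{equation}
If $g\in H^\infty(S)$ satisfies $g_{|z=0}=0$ and $\pa_zg_{|z=-1}=0$, the Poincar\'e inequality and elliptic regularity give
\begin{equation}
\|g\|_{H^{j+2}}\lesssim\|\Delta g\|_{H^j}.
\label{ell}
\end{equation}
For any vector field $u$, the derivative $\pa_zu$ is a linear combination of $\na_xu$, $\dv u$ and $\curl u$. By induction on the number of vertical derivatives,
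\begin{equation}
\|u\|_{H^j}\lesssim\|u\|_{L^2}+\|\na_x^ju\|_{L^2}+\|\dv u\|_{H^{j-1}}+\|\curl u\|_{H^{j-1}}.
\label{divcurl}
\end{equation}
If $w=\PP w$, then $\|\na w\|_{L^2}=\|\curl w\|_{L^2}$, because $\pa S$ is flat. Applying this to horizontal derivatives and using \eqref{divcurl}, we get
\begin{equation}
\|w\|_{H^j}\lesssim\|w\|_{L^2}+\|\curl w\|_{H^{j-1}}.
\label{hodge}
\end{equation}
In particular, $\PP$ is bounded on $H^j$. If $d=2$, the term $\|w\|_{L^2}$ can be dropped. Indeed, the flux $\int_{-1}^0w_h\,dz$ is constant and square integrable, hence zero, so $w$ has a stream function that vanishes on $\pa S$.

\subsection{Besov spaces}\label{secbesov}

Let $(\Delta_\lambda)_{\lambda\in2^\Z}$ be a homogeneous Littlewood--Paley decomposition on $\R^n$ with real radial symbols, see \cite[Chapter 2]{BCD}. For $g\in L^2(\R^n)$, set
$$
\|g\|_Z=\sum_\lambda\langle\lambda\rangle^{9/2}\|\Delta_\lambda g\|_{L^\infty}.
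$$
By the Bernstein inequalities, $\|g\|_Z\lesssim\|g\|_{H^6}$.

\begin{lem}\label{mult}
\sl Assume that $|\xi|^{|\gamma|}|\pa_\xi^\gamma\pa_z^jq(z,\xi)|\leq C_{\gamma,j}\langle\xi\rangle^{j+1/2}$ for all $\gamma$ and $j$, all $z\in[-1,0]$ and all $\xi\neq0$. Then $\|q(z,D)g\|_{W^{4,\infty}(S)}\lesssim\|g\|_Z$.
\end{lem}

\textbf{Proof:} Apply at most four derivatives in $(x,z)$ and localize to $|\xi|\approx\lambda$. The resulting convolution kernel has $L^1$ norm $O(\langle\lambda\rangle^{9/2})$, uniformly in $z$. It remains to sum over $\lambda$. $\blacksquare$

\medskip
The symbols that give $\ph$ and $p_1$ in terms of $\zeta$, and $\pa_t\ph$, $\pa_tp_1$ and $W$ in terms of $f$, all satisfy this assumption.

\subsection{Dispersion and Strichartz estimates}

Dispersive estimates for $e^{-it\Lambda}$ are known, see for instance \cite{MG,DDT}. We prove the version that we use.

\begin{prop}\label{strichartz}
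\sl If $0<\theta<\theta_d$, then $\|e^{-it\Lambda}g\|_{L^{1/\theta}(\R;Z)}\lesssim\|g\|_{H^{11/2}}$.
\end{prop}

\textbf{Proof:} With $\tau=\tanh r$, a direct computation gives
$$
-4\Lambda(r)^3\Lambda''(r)=\big(\tau-r(1-\tau^2)\big)^2+4r^2\tau^2(1-\tau^2)>0.
$$
Looking at $r\to0$ and $r\to\infty$, we get $\Lambda'(r)\approx\langle r\rangle^{-1/2}$ and $-\Lambda''(r)\approx r\langle r\rangle^{-5/2}$. For $\chi\in\mathcal{C}_c^\infty(]0,\infty[)$, let
$$
\mathcal{K}_\lambda(t,x)=\int_{\R^n}e^{ix\cdot\xi-it\Lambda(|\xi|)}\chi(|\xi|/\lambda)\,d\xi.
$$
Clearly $|\mathcal{K}_\lambda|\lesssim\lambda^n$. We use the van der Corput lemma \cite[Chapter VIII]{St}. If $n=1$, it gives
$$
|\mathcal{K}_\lambda|\lesssim\lambda\big(|t|\lambda^3\langle\lambda\rangle^{-5/2}\big)^{-1/2}.
$$

Let $n=2$, and use polar coordinates. Let $m_\lambda\approx\langle\lambda\rangle^{-1/2}$ be the minimum of $\Lambda'$ on an interval $[\lambda/C,C\lambda]$ containing the support of $\chi(\cdot/\lambda)$. If $|x|\leq|t|m_\lambda/2$, then for each angle the radial derivative of the phase is monotone and has modulus at least $|t|m_\lambda/2$. Hence $|\mathcal{K}_\lambda|\lesssim\lambda/(|t|m_\lambda)$. Otherwise, we integrate in the angle first. This produces the Bessel function $J_0(s)=\mathrm{Re}(e^{is}k(s))$ at $s=r|x|$, where $|k(s)|+s|k'(s)|\lesssim s^{-1/2}$. The second-order van der Corput lemma gives
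$$
|\mathcal{K}_\lambda|\lesssim\lambda(\lambda|x|)^{-1/2}\big(|t|\lambda\langle\lambda\rangle^{-5/2}\big)^{-1/2}.
$$
In both cases,
$$
|\mathcal{K}_\lambda|\lesssim\lambda^2\big(|t|\lambda^2\langle\lambda\rangle^{-3/2}\big)^{-1}.
$$

Taking a geometric mean with the trivial bound, we obtain $|\mathcal{K}_\lambda|\lesssim c_\lambda^2|t|^{-2\theta}$, where
$$
c_\lambda^2=\begin{cases}
\lambda^{n-\theta} & \mbox{if }\lambda\geq1,\\
\lambda^{1-6\theta} & \mbox{if }\lambda<1\mbox{ and }n=1,\\
\lambda^{2-4\theta} & \mbox{if }\lambda<1\mbox{ and }n=2.
\end{cases}
$$
Since $0<2\theta<1$, the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality in time yield
$$
\|e^{-it\Lambda}\Delta_\lambda g\|_{L^{1/\theta}L^\infty}\lesssim c_\lambda\|\Delta_\lambda g\|_{L^2}.
$$
Finally, $\sum_\lambda c_\lambda\langle\lambda\rangle^{-1}<\infty$. At low frequencies this holds because $\theta<\theta_d$, and at high frequencies because $n-\theta<2$. Multiplying by $\langle\lambda\rangle^{9/2}$ and summing over $\lambda$ ends the proof. $\blacksquare$

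\end{document}
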